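# A necessary and sufficient condition for global $BV$ regularity in singular 1-Laplace problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the pairs $(h,f)$ for which the homogeneous Dirichlet problem for $-\Delta_1u=h(u)f$ has a solution in $BV(\Omega)$, and we compute the least norm of a solution. Here $f\ge0$ is only measurable, and $h>0$ is only continuous, possibly singular at the origin. We also give a necessary and sufficient condition for a general right-hand side $F(x,u)\ge0$. This extends the existence theorem of Martínez Aparicio, Oliva and Petitta and identifies the optimal rearrangement-invariant classes of data. On fractal domains the same criterion produces a finite Lazer–McKenna threshold.

## 1. Introduction

Solutions of singular elliptic problems need not have finite energy. The basic example is
$$-\Delta u=fu^{-\gamma}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
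For smooth positive $f$, Lazer and McKenna [LM] proved that $u\in H^1_0(\Omega)$ exactly when $\gamma<3$. Lebesgue data are treated in [BO, OP]. For related problems driven by the $p$-Laplacian, $p>1$, finite energy solvability has been characterized by Wolff potentials and trace inequalities [CV, Ha].

We are interested in the case $p=1$, that is, in nonnegative solutions of
$$-\Delta_1u=h(u)f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{1.1}$$
and more generally of
$$-\Delta_1u=F(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{1.2}$$
Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded Lipschitz open set and $\Delta_1u=\operatorname{div}(Du/|Du|)$. The energy space is $BV(\Omega)$.

Existence for (1.1) was studied in [DGS, DGOP] and, for integrable data, in [LOPS]. Martínez Aparicio, Oliva and Petitta [MOP1, Theorem 5.9] then found a $BV$ solution of (1.2) when $0\le F\le hf$, $F(x,0)=\infty$, and one of the following holds:

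- **i)** $f\in L^N(\Omega)$ and $\mathcal S_1\|f\|_{L^N(\Omega)}\limsup_{s\to\infty}h(s)<1$, where $\mathcal S_1$ is the Sobolev constant;
- **ii)** $\limsup_{s\to\infty}s^\theta h(s)<\infty$ for some $0<\theta<1$, and $f\in L^m(\Omega)$ with $m=\frac N{(N-1)\theta+1}$;
- **iii)** $\limsup_{s\to\infty}sh(s)<\infty$ and $f\in L^1(\Omega)$.

They also showed that the exponent $m$ cannot be lowered. Later work includes a sub- and supersolution method for right-hand sides in $L^N$ [MOP2], and bounded solutions for $L^{N,\infty}$ data with gradient terms [MOP3] or Hardy potentials [OCP]. Conditions i)–iii) are not necessary and, to our knowledge, the question of when a $BV$ solution exists has had no complete answer.

To state the answer, set
$$\underline h(s)=\min_{0\le r\le s}h(r),\qquad K(\tau)=\min_{E\subset\Omega}\Big\{\tau P(E)+\int_{\Omega\setminus E}f\Big\},\tag{1.3}$$
where $P$ is the perimeter in $\mathbb R^N$. The function $K$ is concave and nondecreasing, and $K'$ always denotes its right derivative.

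**Main Theorem.** *Let $f:\Omega\to[0,\infty)$ be measurable, and let $h:[0,\infty)\to(0,\infty]$ be continuous and finite outside the origin. The following are equivalent.*

1. *Problem (1.1) has a solution in $BV(\Omega)$.*
2. *Problem (1.2) has a solution in $BV(\Omega)$ for every Carathéodory function with $0\le F(x,s)\le h(s)f(x)$.*
3. *One has*
$$\int_0^\infty K'\Big(\frac1{\underline h(s)}\Big)\,ds<\infty .\tag{1.4}$$

*In this case (1.1) has a minimal solution, whose $BV$ norm equals the integral in (1.4).*

This is proved in Theorem 3.1 and Corollary 4.2. Theorem 4.1 gives a necessary and sufficient condition for each individual $F$.

Only the running minimum of $h$ enters (1.4), so $h$ may be unbounded at infinity. For instance, the assumption on $h$ in ii) and iii) is needed only along the sequence $s=2^j$. We also derive the following explicit results.

- For every $h$ with $\inf h=0$, a single integral condition on the decreasing rearrangement of $f$ describes the admissible rearrangement-invariant spaces of data (Theorem 5.2).
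- In ii), $L^m$ can be replaced by the strictly larger Lorentz space $L^{m,1/\theta}$, which is optimal. Moreover, all data in $L^m$ are admissible if and only if $\underline h(s)=O(s^{-\theta})$ at infinity (Corollary 5.3).
- For $h(s)=s^{-\gamma}$, $0<\gamma<1$, and $f\in L^1(\Omega)$, a $BV$ solution exists if and only if $\int_\Omega f\,(M_1f)^{(1-\gamma)/\gamma}<\infty$, where $M_1$ is the fractional maximal operator (Theorem 5.4).
- If $\partial\Omega$ is a regular fractal of dimension $d>N-1$, then $-\Delta_1u=u^{-\gamma}$ has a finite energy solution if and only if $\gamma<1/(d-N+1)$ (Proposition 6.1).

We build solutions from their level sets. The minimizers in (1.3) are the level sets of a function $w$ which does not depend on $h$, and the minimal solution of (1.1) is a nondecreasing, possibly discontinuous, function of $w$.

The construction of $w$ is not new. It is a weighted form of the variational mean curvature of Barozzi, Gonzalez and Tamanini [BGT, Ba]; see also [ACC]. Its link with singular 1-Laplace problems on convex sets appears in [MOP1, Section 6] and is used in [GPS]. Our contribution is the solvability criterion, its version for general $F$, and the consequences listed above.

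Section 2 contains the notion of solution and a comparison lemma. Sections 3 and 4 deal with (1.1) and (1.2), respectively. Section 5 makes the criterion explicit, and Section 6 contains examples and the extension to rough domains.

## 2. Preliminaries and notation

Except in Section 6.3, $\Omega$ is bounded and Lipschitz. Sets are measurable and are identified up to null sets. Functions on $\Omega$ are extended by zero, and $0\cdot\infty=0/0=0$. We write $T_k(s)=\min(s,k)$ and
$$\|v\|_{BV(\Omega)}=|Dv|(\mathbb R^N)=\int_\Omega|Dv|+\int_{\partial\Omega}|v|\,d\mathcal H^{N-1}.$$

We use the following standard facts [AFP]. The norm is lower semicontinuous in $L^1$, and bounded sequences in $BV(\Omega)$ are precompact in $L^1$. A measurable $v\ge0$ belongs to $BV(\Omega)$ exactly when the right-hand side of the coarea formula
$$\|v\|_{BV(\Omega)}=\int_0^\infty P(\{v>s\})\,ds$$
is finite. The perimeter is submodular:
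$$P(E\cap G)+P(E\cup G)\le P(E)+P(G).\tag{2.1}$$
Finally, $P(E)\ge\pi(|E|)$ for bounded $E$, where $\pi(r)=\mathcal S_1^{-1}r^{(N-1)/N}$ is the perimeter of a ball of measure $r$.

The next definition goes back to [ABCM]. It uses Anzellotti's pairing $(z,Dv)$ and normal trace $[z,\nu]$ [An].

**Definition 2.1.** Let $u:\Omega\to[0,\infty)$ be measurable and let $g\ge0$. The pair $(u,g)$ is *calibrated* if $g\in L^1(\Omega)$, $T_k(u)\in BV(\Omega)$ for every $k>0$, and there is $z\in L^\infty(\Omega)^N$ with $\|z\|_\infty\le1$ such that, for every $k>0$,
$$-\operatorname{div}z=g,\qquad (z,DT_k(u))=|DT_k(u)|,\qquad T_k(u)(1+[z,\nu])=0\ \text{ on }\partial\Omega.$$
We call $u$ a *solution* of (1.2) if $(u,F(x,u))$ is calibrated. We call it a *supersolution* if $(u,g)$ is calibrated for some $g\ge F(x,u)$.

For positive $u\in BV(\Omega)$ this is [MOP1, Definition 5.7]. When $f$ may vanish, [MOP1] uses a weaker formulation in which $\operatorname{div}z$ is multiplied by $\chi^*_{\{u>0\}}$. All our statements, including those on non-existence, concern the equation in the whole of $\Omega$.

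**Lemma 2.2.** *The pair $(u,g)$ is calibrated if and only if*
$$\int_Eg\le P(E)\quad\text{for every }E\subset\Omega,\tag{2.2}$$
$$\int_{\{u>s\}}g=P(\{u>s\})<\infty\quad\text{for every }s>0.\tag{2.3}$$

*Proof.* Let $\|z\|_\infty\le1$, $-\operatorname{div}z=g\in L^1(\Omega)$ and $0\le v\in BV(\Omega)\cap L^\infty(\Omega)$. By [An] we have $|(z,Dv)|\le|Dv|$, $|[z,\nu]|\le1$ and
$$\int_\Omega gv=\int_\Omega(z,Dv)-\int_{\partial\Omega}v[z,\nu]\,d\mathcal H^{N-1}\le\|v\|_{BV(\Omega)}.\tag{2.4}$$
Equality holds exactly when $(z,Dv)=|Dv|$ and $v(1+[z,\nu])=0$.

Suppose that $(u,g)$ is calibrated. Taking $v=\chi_E$ gives (2.2). Taking $v=T_k(u)$ and using the coarea formula and (2.2) gives (2.3) for almost every $s$. Approximating any other $s$ from above, lower semicontinuity gives $P(\{u>s\})\le\int_{\{u>s\}}g$, and (2.2) gives the reverse inequality.

Conversely, (2.2) yields $g\in L^1(\Omega)$ and, by coarea, $|\int_\Omega g\varphi|\le\int_\Omega|\nabla\varphi|$ for $\varphi\in C_c^\infty(\Omega)$. The Hahn–Banach theorem provides $z$ with $\|z\|_\infty\le1$ and $-\operatorname{div}z=g$. Integrating (2.3) over $(0,k)$ shows that $T_k(u)\in BV(\Omega)$ and that equality holds in (2.4) for $v=T_k(u)$. ∎

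**Lemma 2.3.** *Let $D\subset\Omega$ and let $q\ge0$ be measurable. Assume that*
$$\mathcal J(E)=P(E)+\int_{D\setminus E}q,\qquad E\subset D,$$
*is not identically infinite. Then $\mathcal J$ has a minimizer $A=\mathcal A(D,q)$ contained in all other minimizers. Moreover:*

**(a)** *If $G\subset D$ has finite perimeter, then*
$$\int_{G\setminus A}q\le P(G\cup A)-P(A)\le P(G)-P(G\cap A).$$

**(b)** *If $G\subset A$, then $P(A)\le P(G)+\int_{A\setminus G}q$.*

**(c)** *If $V\subset\Omega$ has finite perimeter and $\int_{A\setminus V}q\le P(A\cup V)-P(V)$, then $A\subset V$.*

**(d)** *If $(v,g)$ is calibrated, $s>0$, and $q\le g$ on $A\cap\{v\le s\}$, then $A\subset\{v>s\}$.*

*Proof.* By compactness, lower semicontinuity and Fatou's lemma, the minimizers form a nonempty compact subset of $L^1$. Let $A$ be one of least measure. Comparing $A$ with $G\cup A$ and using (2.1) gives (a), which in fact holds for every minimizer. Comparing $A$ with $G$ gives (b).

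Under the assumption of (c), (2.1) gives $\mathcal J(A\cap V)\le\mathcal J(A)$, so $|A\setminus V|=0$. Every minimizer $V$ satisfies that assumption by (a), and therefore contains $A$.

For (d), let $V=\{v>s\}$. Then
$$\int_{A\setminus V}q\le\int_{A\cup V}g-\int_Vg\le P(A\cup V)-P(V),$$
and (c) applies. ∎

## 3. The case of a right-hand side $h(u)f$

Let $f$ and $h$ be as in the Main Theorem. For $s,\tau>0$ we set
$$\mu(E)=\int_Ef,\qquad E_\tau=\mathcal A(\Omega,f/\tau),\qquad \Gamma(s)=\frac1{\underline h(s)},\qquad \phi(\tau)=\inf\{r\ge0:\tau h(r)\le1\},$$
with $\phi(0)=0$ and $\inf\emptyset=\infty$. Thus $E_\tau$ is the smallest minimizer in (1.3). By continuity of $h$,
$$\phi(\tau)>s\iff\tau>\Gamma(s).\tag{3.1}$$
Since $K(\tau)\le\tau P(\Omega)$, the function $K$ is finite and $K(0^+)=0$.

**Theorem 3.1.** *Problem (1.1) has a solution if and only if $K'(\Gamma(s))\to0$ as $s\to\infty$. In this case there is a solution $u$ such that, for every supersolution $v$ and every $s>0$,*
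$$u\le v,\qquad K'(\Gamma(s))=P(\{u>s\})\le P(\{v>s\}).$$
*In particular, a $BV$ solution exists if and only if (1.4) holds, and then $\|u\|_{BV(\Omega)}$ equals the integral in (1.4).*

We first treat $h(s)=1/s$.

**Lemma 3.2.** *There is a measurable $w:\Omega\to[0,\infty]$ such that $\{w>\tau\}=E_\tau$ and $P(E_\tau)=K'(\tau)$ for every $\tau>0$, and $f=0$ on $\{w=0\}$. If $K'(\tau)\to0$ as $\tau\to\infty$, then $w$ is finite and $(w,f/w)$ is calibrated.*

*Proof.* **Step 1: the level sets.** Let $\tau<t$. Lemma 2.3(a) gives
$$t^{-1}\mu(E_t\setminus E_\tau)\le\tau^{-1}\mu(E_t\setminus E_\tau)\le P(E_t\cup E_\tau)-P(E_\tau).$$
Hence $E_t\subset E_\tau$ by Lemma 2.3(c).

Let $U\subset E_\tau$ be the union of the sets $E_t$ over rational $t>\tau$. Lower semicontinuity and the continuity of $K$ give $\tau P(U)+\mu(\Omega\setminus U)\le K(\tau)$, so $U=E_\tau$. Therefore
$$w(x)=\sup\{t\in\mathbb Q_+:x\in E_t\},\qquad \sup\emptyset=0,$$
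has the required level sets. Also $\mu(\{w=0\})\le K(\tau)$ for every $\tau$, so $\mu(\{w=0\})=0$.

Since $K(t)\le K(\tau)+(t-\tau)P(E_\tau)$ for all $t>0$, the number $P(E_\tau)$ is a supergradient of $K$ at $\tau$. By concavity, $P(E_t)\le K'(\tau)\le P(E_\tau)$ for $t>\tau$. Letting $t\downarrow\tau$ and using lower semicontinuity, we get $P(E_\tau)=K'(\tau)$.

**Step 2: the equation.** Assume that $K'(\tau)\to0$. Then $w$ is finite by the isoperimetric inequality. Fix $\tau>0$ and $\rho>1$, and let $A_i=E_{\rho^i\tau}$ for $i\ge0$. On $A_i\setminus A_{i+1}$ we have $\rho^i\tau<w\le\rho^{i+1}\tau$. If $E\subset\Omega$ has finite perimeter, parts (a) and (b) of Lemma 2.3 give
$$\int_{E\cap(A_i\setminus A_{i+1})}\frac fw\le\rho\big[P(E\cap A_i)-P(E\cap A_{i+1})\big],\qquad P(A_i)-P(A_{i+1})\le\rho\int_{A_i\setminus A_{i+1}}\frac fw .$$
We sum over $i$ and let $\rho\downarrow1$. Since (a) also gives $P(E\cap E_\tau)\le P(E)$, we obtain
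$$\int_{E\cap E_\tau}\frac fw\le P(E),\qquad P(E_\tau)\le\int_{E_\tau}\frac fw .$$
The first inequality gives (2.2) as $\tau\downarrow0$. The second then gives (2.3). ∎

*Proof of Theorem 3.1.* **Step 1: necessity.** Let $(v,g)$ be calibrated with $g\ge h(v)f$. On $\{v\le s\}$ we have $g\ge f/\Gamma(s)$. Parts (d) and (a) of Lemma 2.3 give
$$E_{\Gamma(s)}\subset\{v>s\},\qquad K'(\Gamma(s))=P(E_{\Gamma(s)})\le P(\{v>s\})=\int_{\{v>s\}}g.\tag{3.2}$$
The last integral tends to zero as $s\to\infty$, because $v$ is finite.

**Step 2: sufficiency.** Suppose that $K'(\Gamma(s))\to0$. Since $K'$ is nonnegative and nonincreasing, it vanishes at infinity, so $(w,f/w)$ is calibrated. Set $u=\phi(w)$. By (3.1), $\{u>s\}=E_{\Gamma(s)}$ for every $s>0$. The perimeters of these sets tend to zero, so $u$ is finite.

Where $u>0$, continuity of $h$ gives $wh(u)=1$. Where $u=0<w$, it gives $wh(0)\le1$. Where $w=0$ we have $f=0$. Hence
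$$h(u)f\le f/w\ \text{ in }\Omega,\qquad h(u)f=f/w\ \text{ in }\{u>0\}.$$
Thus $(u,h(u)f)$ inherits (2.2) and (2.3) from $(w,f/w)$, and $u$ is a solution. The remaining assertions follow from (3.2) and the coarea formula. ∎

Integrating (2.3) in $s$ gives a second formula for the energy of the minimal solution:
$$\|u\|_{BV(\Omega)}=\int_\Omega\frac{\phi(w)}w\,f .\tag{3.3}$$

**Remark 3.3.** If $f\in L^1(\Omega)$, then $K'(\tau)\le K(\tau)/\tau\le\|f\|_{L^1(\Omega)}/\tau$. In this case $h$ may also have zeros. The proof is unchanged if we set $K'(\infty)=0$ and $E_\infty=\emptyset$.

## 4. A generic nonlinearity

Let $F:\Omega\times[0,\infty)\to[0,\infty]$ be measurable in $x$ and continuous in $s$. We assume that for all $0<a<b$ and $\varepsilon>0$ there is $V\subset\Omega$ such that
$$P(V)<\varepsilon,\qquad \sup_{a\le s\le b}F(\cdot,s)\in L^1(\Omega\setminus V).\tag{4.1}$$
This holds with $V=\emptyset$ if $F\le hf$ and $f\in L^1(\Omega)$. Section 6.2 shows that (4.1) cannot simply be omitted.

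Given $n\in\mathbb N$, let $\delta=2^{-n}$ and define
$$F_i(x)=\min_{(i-1)\delta\le s\le i\delta}F(x,s),\qquad A_0=\Omega,\qquad A_i=\mathcal A(A_{i-1},F_i),\qquad Q_n=\delta\sum_{i\ge1}P(A_i).$$

**Theorem 4.1.** *Under (4.1), the following are equivalent:*

1. *problem (1.2) has a solution in $BV(\Omega)$;*
2. *problem (1.2) has a supersolution in $BV(\Omega)$;*
3. *$Q:=\sup_nQ_n<\infty$.*

*In this case there is a solution $u$ such that $u\le v$ and $\|u\|_{BV(\Omega)}=Q\le\|v\|_{BV(\Omega)}$ for every supersolution $v$.*

*Proof.* Clearly 1 implies 2. Set $u_n=\delta\sum_{i\ge1}\chi_{A_i}$. If $E\subset\Omega$ has finite perimeter, Lemma 2.3(a) gives
$$\int_{E\cap(A_{i-1}\setminus A_i)}F_i\le P(E\cap A_{i-1})-P(E\cap A_i).\tag{4.2}$$
In particular $P(E\cap A_i)$ is nonincreasing in $i$ and is at most $P(E)$.

**Step 1: 2 implies 3.** Let $(v,g)$ be calibrated with $g\ge F(x,v)$. Suppose that $v\ge(i-1)\delta$ on $A_{i-1}$, which is true for $i=1$. Then $F_i\le g$ on $A_i\cap\{v\le i\delta\}$, so $A_i\subset\{v>i\delta\}$ by Lemma 2.3(d). By induction this holds for all $i$.

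It follows that $u_n\le v$ and that $P(A_i)\le P(\{v>s\})$ for $0<s\le i\delta$. The coarea formula gives $Q_n\le\|v\|_{BV(\Omega)}$.

**Step 2: the limit function.** Assume 3. Then $P(A_i)\le Q/(i\delta)$, the functions $u_n$ are finite, and $\|u_n\|_{BV(\Omega)}=Q_n$. Along a subsequence, $u_n\to u$ almost everywhere, with $\|u\|_{BV(\Omega)}\le Q$.

The function $g_n=\min_{u_n\le s\le u_n+\delta}F(x,s)$ equals $F_i$ on $A_{i-1}\setminus A_i$ and converges almost everywhere to $g=F(x,u)$. Summing (4.2) gives $\int_Eg_n\le P(E)$. By Fatou's lemma, $g$ satisfies (2.2). In particular $g\in L^1(\Omega)$.

**Step 3: proof of (2.3).** Take $0<a<b$ with $|\{u=a\}|=|\{u=b\}|=0$, and take $V$ as in (4.1). For $i\ge1$, apply Lemma 2.3(b) to $A_i$ with $G=A_{i+1}\cup(A_i\cap V)$. By (2.1),
$$P(A_i)-P(A_{i+1})\le P(A_i\cap V)-P(A_{i+1}\cap V)+\int_{A_i\setminus(A_{i+1}\cup V)}F_i .$$
On $A_i\setminus A_{i+1}$ we have $F_i\le F(x,i\delta)=F(x,u_n)$. Summing over the indices with $a<i\delta\le b$, we get
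$$P(\{u_n>a\})\le\frac Qb+\varepsilon+\int_{\{a<u_n\le b\}\setminus V}F(x,u_n).$$
Lower semicontinuity and dominated convergence give
$$P(\{u>a\})\le\frac Qb+\varepsilon+\int_{\{u>a\}}g .$$
Let $\varepsilon\to0$ and then $b\to\infty$. The resulting inequality extends to every $a>0$ by approximation from above. Together with (2.2) it gives (2.3), so $u$ is a solution.

By Step 1, $u$ lies below every supersolution. Step 1 with $v=u$ gives $Q\le\|u\|_{BV(\Omega)}$. ∎

The next corollary completes the proof of the Main Theorem.

**Corollary 4.2.** *If (1.4) holds and $0\le F\le hf$, then (1.2) has a solution in $BV(\Omega)$. It lies below the minimal solution of (1.1), and its norm is at most the integral in (1.4).*

*Proof.* We have $P(E_\tau)\to0$ as $\tau\to\infty$, and $\mu(\Omega\setminus E_\tau)\le K(\tau)<\infty$. Thus (4.1) holds with $V=E_\tau$ for large $\tau$. The minimal solution of (1.1) is a supersolution of (1.2), so Theorem 4.1 applies. ∎

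## 5. Explicit conditions on the data

By Corollary 4.2, each existence statement below also holds for (1.2) whenever $0\le F\le hf$.

### 5.1. Bounded solutions and data in $L^N(\Omega)$

Let $\Lambda(f)=\sup\{\mu(E)/P(E):E\subset\Omega,\ |E|>0\}$. This is the norm of $f$ in $W^{-1,\infty}(\Omega)$, whose relevance to these problems is well known [MST, LOPS].

**Proposition 5.1.** *Problem (1.1) has a solution in $BV(\Omega)\cap L^\infty(\Omega)$ if and only if $\Lambda(f)h(s)\le1$ for some $s\ge0$. If $f\in L^N(\Omega)$ and this condition fails, there is no solution at all.*

*Proof.* The set $E_\tau$ is empty exactly when $\tau\ge\Lambda(f)$. The first assertion thus follows from Theorem 3.1.

If $f\in L^N(\Omega)$, Lemma 2.3(b) with $G=\emptyset$ and the Hölder and isoperimetric inequalities give
$$\tau P(E_\tau)\le\mu(E_\tau)\le\mathcal S_1\|f\|_{L^N(E_\tau)}P(E_\tau).$$
Hence the nonempty sets $E_\tau$ with $\tau\ge\Gamma(1)$ have measure bounded away from zero. So $K'(\Gamma(s))$ can tend to zero only if it vanishes for large $s$. ∎

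Since $\Lambda(f)\le\mathcal S_1\|f\|_{L^N(\Omega)}$, this contains case i) of the Introduction.

### 5.2. Rearrangement-invariant conditions

Assume that $\inf h=0$, so that $\phi$ is finite, and let $f\in L^1(\Omega)$. The minimal solution exists by Remark 3.3. Let $f^*$ be the decreasing rearrangement of $f$, extended by zero, and set
$$H(r)=\int_0^rf^*,\qquad R_f(\sigma)=\sup_{r\ge\sigma}\frac{H(r)}{\pi(r)},\qquad \Psi(\tau)=\sup_{1\le t\le\tau}\frac{\phi(t)}t,$$
with $\Psi=0$ on $[0,1)$. We call $\Psi$ *doubling* if $\Psi(2\tau)\le C\Psi(\tau)$ for large $\tau$. Define
$$I(f)=\int_0^{|\Omega|}f^*(\sigma)\,\Psi(R_f(\sigma))\,d\sigma .$$

**Theorem 5.2.** *Let $\inf h=0$ and $0\le f\in L^1(\Omega)$.*

**(a)** *If $I(f)<\infty$, then (1.1) has a solution in $BV(\Omega)$.*

**(b)** *If $I(f)=\infty$ and $\lambda>1$, there is a datum equimeasurable with $\lambda f$ for which (1.1) has no solution in $BV(\Omega)$. If $\Psi$ is doubling, one may take $\lambda=1$.*

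*Consequently, all nonnegative data in a rearrangement-invariant space $X\subset L^1(\Omega)$ admit $BV$ solutions if and only if $I$ is finite on all of them.*

*Proof of (a).* By (3.3) and (2.2),
$$\|u\|_{BV(\Omega)}\le\phi(1)P(\Omega)+\int_\Omega f\,\Psi(w).$$
We have $\tau\pi(|E_\tau|)\le\tau P(E_\tau)\le\mu(E_\tau)\le H(|E_\tau|)$. Thus $|E_\tau|>\sigma$ implies $\tau\le R_f(\sigma)$, and so $|\{w>R_f(\sigma)\}|\le\sigma$. It follows that $(\Psi(w))^*\le\Psi(R_f)$. The Hardy–Littlewood inequality gives $\int_\Omega f\,\Psi(w)\le I(f)$.

*Proof of (b).* **Step 1: choice of scales.** The function $\Psi\circ R_f$ is nonincreasing and unbounded. For $k\ge0$, let $\sigma_k>0$ be the length of the interval $\{\sigma\in(0,|\Omega|):\Psi(R_f(\sigma))>2^k\}$. Since
$$I(f)\le\|f\|_{L^1(\Omega)}+\sum_k2^{k+1}H(\sigma_k),$$
this series diverges.

Choose $\tau_k\in[1,R_f(\sigma_k/2)]$ with $\phi(\tau_k)>2^k\tau_k$. The function $H/\pi$ is continuous and vanishes at infinity, so there is $r_k\ge\sigma_k/2$ with
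$$a_k:=H(r_k)=\tau_k\pi(r_k).$$
Concavity of $H$ gives $a_k\ge H(\sigma_k)/2$, so $\sum_k2^ka_k=\infty$. Moreover $\phi(\tau_k)\pi(r_k)>2^ka_k$. Since $\phi$ is finite and nondecreasing, $\tau_k\to\infty$. Hence $r_k\to0$ and $a_k\to0$.

Fix $\varepsilon\in(0,1/2)$ with $\lambda(1-\varepsilon)>1$. Each group of indices $\{k:\varepsilon^{l+1}<a_k\le\varepsilon^l\}$, $l\in\mathbb Z$, is finite. Keeping only the largest index of a nonempty group reduces its contribution to $\sum2^ka_k$ by a factor of at most $2/\varepsilon$. Next keep either the even or the odd values of $l$, so that the series still diverges. After relabelling in order of increasing $l$,
$$a_{j+1}\le\varepsilon a_j,\qquad r_{j+1}\le\varepsilon r_j,\qquad\sum_j\phi(\tau_j)\pi(r_j)=\infty.\tag{5.1}$$
The second inequality follows from the first by concavity of $H$.

**Step 2: construction of the datum.** By (5.1), $\sum_jr_j^{1/N}<\infty$. After discarding finitely many terms, we can therefore choose disjoint balls $B_j=B(x_j,\rho_j)\subset\Omega$, $j\ge1$, with $|B_j|=r_j-r_{j+1}$. Fix $j$ and define on $B_j$
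$$q_n(x)=\lambda f^*\Big(r_{j+1}+|B_j|\,\big\langle n|x-x_j|^N\rho_j^{-N}\big\rangle\Big),$$
where $\langle\cdot\rangle$ is the fractional part. These functions are uniformly bounded and equimeasurable with the restriction of $\lambda f^*$ to $(r_{j+1},r_j)$. By the Riemann–Lebesgue lemma they converge weakly-$*$ to their mean $\bar q$, and
$$\bar q\,|B_j|=\lambda(a_j-a_{j+1})>a_j\ge\tau_jP(B_j).\tag{5.2}$$

The sets $C_n=\mathcal A(B_j,q_n/\tau_j)$ satisfy $\tau_jP(C_n)+\int_{B_j\setminus C_n}q_n\le\tau_jP(B_j)$. A subsequence converges in measure to a set $C$. With $\vartheta=|C|/|B_j|$, the isoperimetric inequality gives $P(C)\ge\vartheta P(B_j)$. Passing to the limit,
$$(1-\vartheta)\,\bar q\,|B_j|\le(1-\vartheta)\,\tau_jP(B_j).$$
By (5.2), $\vartheta=1$. We fix $n$ with $|C_n|\ge r_j/2$, and set $D_j=C_n$ and $\tilde f=q_n$ on $B_j$.

The rest of $\Omega$ has measure $|\Omega|-r_1$. There we let $\tilde f$ be equimeasurable with the restriction of $\lambda f^*$ to $(r_1,|\Omega|)$. Then $\tilde f^*=\lambda f^*$.

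**Step 3: the energy is infinite.** Let $v$ solve (1.1) with datum $\tilde f$, and let $0<s<\phi(\tau_j)$. By (3.1), $h(v)\tilde f\ge\tilde f/\tau_j$ on $\{v\le s\}$. Lemma 2.3(d) gives $D_j\subset\{v>s\}$, so $P(\{v>s\})\ge\pi(r_j)/2$. Since $\pi(r_j)$ decays geometrically,
$$\sum_{j:\ \phi(\tau_j)>s}\pi(r_j)\le C\,P(\{v>s\})\qquad\text{for every }s>0.$$
Integrating in $s$ and using (5.1), we find $v\notin BV(\Omega)$.

Finally, if $\Psi$ is doubling then $I(f/2)=\infty$, and we apply the above to $f/2$ with $\lambda=2$. ∎

When $\Psi$ is not doubling, we do not claim (b) for $\lambda=1$. Each individual datum is still decided by (1.4).

### 5.3. Lebesgue and Lorentz data

Recall that $f\in L^{m,q}(\Omega)$ means $\int_0^\infty(r^{1/m}f^*(r))^q\frac{dr}r<\infty$. For $m>1$ and $q\ge1$, one may replace $f^*$ here by $f^{**}(r)=H(r)/r$ [BS].

**Corollary 5.3.** *Let $0<\theta\le1$ and $m=\frac N{(N-1)\theta+1}$.*

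**(a)** *If $\limsup_{s\to\infty}s^\theta\underline h(s)<\infty$, then (1.1) has a $BV$ solution for every $0\le f\in L^{m,1/\theta}(\Omega)$.*

**(b)** *If $\limsup_{s\to\infty}s^\theta\underline h(s)=\infty$, some positive $f\in L^m(\Omega)$ admits no $BV$ solution.*

**(c)** *If $\theta<1$ and $h(s)=s^{-\theta}$, every $0\le f\in L^1(\Omega)\setminus L^{m,1/\theta}(\Omega)$ has a rearrangement which admits no $BV$ solution.*

For $\theta<1$ we have $1/\theta>m$, so $L^m\subsetneq L^{m,1/\theta}$. Part (a) thus extends cases ii) and iii) of the Introduction.

*Proof.* (a) For $\tau\ge1$ we have $\phi(\tau)\le C\tau^{1/\theta}$, so $\Psi(\tau)\le C\tau^{1/\theta-1}$. By Theorem 5.2(a), this settles $\theta=1$. Let $\theta<1$. The function $H(r)/\pi(r)=\mathcal S_1r^{1/N}f^{**}(r)$ decreases by a factor of at most $2$ on each interval $[r,2r]$. Hence
$$R_f(\sigma)^{1/\theta}\le C\int_\sigma^\infty\big(r^{1/N}f^{**}(r)\big)^{1/\theta}\frac{dr}r .$$
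Also $\mathcal S_1\sigma^{1/N}f^*(\sigma)\le R_f(\sigma)$. By Fubini's theorem,
$$I(f)\le C\int_0^\infty R_f(\sigma)^{1/\theta}\sigma^{-1/N}d\sigma\le C\int_0^\infty\big(r^{1/m}f^{**}(r)\big)^{1/\theta}\frac{dr}r<\infty .$$

(b) Choose $s_j\ge2s_{j-1}$ with $s_j^\theta\underline h(s_j)\ge2^j$ and $s_1$ large. Take concentric balls $B_j\subset\Omega$ of radii $\rho_j=s_j^{-1/(N-1)}$, and set
$$f=1+\sum_j\frac{2N}{\rho_j\underline h(s_j)}\chi_{B_j}.$$
The $j$-th term has $L^m$ norm $Cs_j^{-\theta}/\underline h(s_j)\le C2^{-j}$, so $f\in L^m(\Omega)$.

The isoperimetric argument following (5.2) shows that $\mathcal A(B_j,2N/\rho_j)=B_j$. If $v$ is a solution, Lemma 2.3(d) gives $B_j\subset\{v>s_j\}$. Hence $P(\{v>s\})\ge P(B_j)=c/s_j$ for $s\le s_j$, and
$$\|v\|_{BV(\Omega)}\ge c\sum_{j\ge2}\frac{s_j-s_{j-1}}{s_j}=\infty.$$

(c) Here $\Psi(\tau)=\tau^{1/\theta-1}$ for $\tau\ge1$, which is doubling. Using $R_f(\sigma)\ge\mathcal S_1\sigma^{1/N}f^*(\sigma)$, we get
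$$I(f)+\|f\|_{L^1(\Omega)}\ge c\int_0^\infty\big(\sigma^{1/m}f^*(\sigma)\big)^{1/\theta}\frac{d\sigma}\sigma=\infty .$$
Theorem 5.2(b) applies. ∎

### 5.4. A criterion by a maximal function

For regular $h$, an individual datum can be tested through
$$M_1f(x)=\sup_{r>0}r^{1-N}\int_{B(x,r)}f .$$
The next result is a counterpart for $p=1$ of the Wolff energy condition of [CV]. For power nonlinearities it is related to the trace inequalities studied in [Ma].

**Theorem 5.4.** *Let $\inf h=0$ and $0\le f\in L^1(\Omega)$. Assume that $\Psi$ is doubling and that $\Psi(\tau)\le C\phi(\tau)/\tau$ for large $\tau$. Then (1.1) has a $BV$ solution if and only if $\int_\Omega f\,\Psi(M_1f)<\infty$. For $h(s)=s^{-\gamma}$ with $0<\gamma<1$, this condition reads*
$$\int_\Omega f\,(M_1f)^{\frac{1-\gamma}\gamma}<\infty .$$

*Proof.* By (3.3) and (2.2), a $BV$ solution exists exactly when $\int\Psi(w)\,d\mu<\infty$. Since $\Psi$ is nondecreasing and doubling, it suffices to find $C_0,C_1$ such that, for all $\tau>0$,
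$$\mu(\{w>2C_0\tau\})\le2\mu(\{M_1f>\tau\}),\qquad \mu(\{M_1f>2C_1\tau\})\le2\mu(\{w>\tau\}).\tag{5.3}$$

We use the following theorem [MZ, Ma]. If a measure $\eta\ge0$ satisfies $\eta(B(x,r))\le r^{N-1}$ for all balls, then $\int|\varphi|\,d\eta\le C_N\int|\nabla\varphi|$ for all $\varphi\in C_c^\infty(\mathbb R^N)$.

Let $\mu_\tau$ be the restriction of $\mu$ to $\{M_1f\le\tau\}$. Then $\mu_\tau(B(x,r))\le\tau(2r)^{N-1}$ for every ball. Mollifying $\chi_E$ and using Fatou's lemma, we get $\mu_\tau(E)\le C_0\tau P(E)$. For $E=E_{2C_0\tau}$, Lemma 2.3(b) gives $\mu(E)\ge2C_0\tau P(E)\ge2\mu_\tau(E)$. This proves the first inequality in (5.3).

Since $\Omega$ is Lipschitz, there is $C_1$ with $P(\Omega\cap B(x,5r))\le C_1r^{N-1}$ for all balls. By the Vitali covering lemma, there are disjoint balls $B(x_i,r_i)$ with $\mu(B(x_i,r_i))>2C_1\tau r_i^{N-1}$ such that
$$G=\Omega\cap\bigcup_iB(x_i,5r_i)\supset\Omega\cap\{M_1f>2C_1\tau\}.$$
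Then $\tau P(G)\le\mu(G)/2$. By minimality of $E_\tau$,
$$\tfrac12\mu(G)\le\mu(G)-\tau P(G)\le\mu(E_\tau)-\tau P(E_\tau)\le\mu(E_\tau),$$
which proves the second inequality. ∎

## 6. Examples and further extensions

### 6.1. Explicit examples

In the first two examples, $\Omega=B(0,1)$ and $f(x)=(N-1)\omega(|x|)/|x|$, with $\omega$ positive and nonincreasing on $(0,1)$. The field $z=-x/|x|$ shows that $\omega(|x|)$ solves (1.1) for $h(s)=1/s$, so $w\le\omega(|x|)$. Since $\int_\Omega f/w\le P(\Omega)=\int_\Omega f/\omega(|x|)$, equality holds. The minimal solution is therefore $\phi(\omega(|x|))$ whenever this function is finite.

**Example 1 (the critical size).** Let $\omega(r)=1-r$ and $h(s)=1+s^{-\gamma}$. Then $\Lambda(f)\inf h=1$ and $u=(|x|^{-1}-1)^{1/\gamma}$. There is no bounded solution, but a $BV$ solution exists exactly when $\gamma(N-1)>1$.

**Example 2 (constants matter).** Let $\omega(r)=\kappa\log(1/r)$ and $h(s)=1/\log(1+s)$. Then $u=|x|^{-\kappa}-1$, so a $BV$ solution exists exactly when $\kappa<N-1$. Thus a multiple of an admissible datum need not be admissible, even if $h$ vanishes at infinity.

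**Example 3 (data close to $L^1$).** Let $\Omega$ be any bounded Lipschitz set and $h(s)=s^{-1}\log^\beta(e+s)$, $\beta>0$. Then $\Psi(\tau)$ is comparable to $\log^\beta\tau$ for large $\tau$. For small $\sigma$ we have $R_f(\sigma)\le C/\sigma$, and $R_f(\sigma)\ge c\sigma^{-1/4}$ wherever $f^*(\sigma)>\sigma^{-3/4}$. Hence $I(f)<\infty$ exactly when $f^*(\sigma)\log^\beta(1/\sigma)$ is integrable at zero. The optimal rearrangement-invariant class is $L\log^\beta L$.

### 6.2. On assumption (4.1)

Let $\Omega=B(0,1)$ and $F(x,s)=(1-s)^+|x_1|^{-2}$. The constant $1$ is a supersolution, with $g=N$ and $z=-x$. If $u$ were a solution, then
$$P(\{u>s\})=\int_{\{s<u<1\}}F(x,u)\to0\qquad\text{as }s\uparrow1.$$
On the other hand, $|x_1|^{-2}$ would be integrable on $\{u\le s\}$ for each $s<1$. Almost every chord of $\Omega$ parallel to $e_1$ would then meet $\{u>s\}$ in a set of positive length. By slicing, $P(\{u>s\})$ would be at least twice the measure of the unit ball of $\mathbb R^{N-1}$, a contradiction. So Theorem 4.1 fails without (4.1).

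### 6.3. Rough domains

Let $\Omega$ be any bounded open set. We now take (2.2)–(2.3) as the definition of a calibrated pair, and say that $u$ has finite energy if its extension by zero belongs to $BV(\mathbb R^N)$.

With this definition, Section 3 uses the regularity of $\partial\Omega$ only to ensure that $K$ is finite and $K(0^+)=0$. Both facts hold when $f\in L^1(\Omega)$, as one sees by exhausting $\Omega$ with finite unions of balls. Hence **Theorem 3.1 holds on every bounded open set for integrable data**. The behaviour of $h$ at the origin can now matter.

**Proposition 6.1.** *Let $N-1<d<N$. Suppose that there are $c,C>0$ such that, for all small $r>0$:*

- *$|\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}|\le Cr^{N-d}$;*
- *there are at least $cr^{-d}$ disjoint balls $B$ of radius $r$ with $|B\cap\Omega|\ge cr^N$ and $|B\setminus\Omega|\ge cr^N$.*

*Then the Dirichlet problem for $-\Delta_1u=u^{-\gamma}$, $\gamma>0$, has a finite energy solution if and only if*
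$$\gamma<\frac1{d-N+1}.$$

*Proof.* Let $\tau$ be small. By the coarea formula, there is $t\in(0,\tau)$ such that $E=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>t\}$ satisfies $\tau P(E)\le C\tau^{N-d}$. Thus $K(\tau)\le2C\tau^{N-d}$.

For the lower bound, let $E\subset\Omega$ and let $B$ be one of the given balls of radius $\tau$. Either $|B\cap(\Omega\setminus E)|\ge c\tau^N/2$, or both $|B\cap E|$ and $|B\setminus E|$ are at least $c\tau^N/2$. In the second case, the relative isoperimetric inequality gives $\tau P(E;B)\ge c'\tau^N$. Summing over the balls, $K(\tau)\ge c''\tau^{N-d}$.

By concavity, for every $L>1$,
$$\frac{K(L\tau)-K(\tau)}{(L-1)\tau}\le K'(\tau)\le\frac{K(\tau)}\tau .$$
Fixing $L$ large shows that $K'(\tau)$ is comparable to $\tau^{N-1-d}$ near zero. Also $K'(\tau)=0$ for large $\tau$, by the isoperimetric inequality. Hence $\int_0^\infty K'(s^\gamma)\,ds$ is finite exactly when $\gamma(d-N+1)<1$. ∎

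For the von Koch snowflake, $d=\log4/\log3$ and the condition is $\gamma<\log3/\log(4/3)$.
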